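\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\outeras}{\xrightarrow{\mathrm{as*}}}

\title{The exact range of the Bernstein--von Mises theorem\\ for Laplace transforms of the Dirichlet process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Laplace transforms of the posterior Dirichlet process converge to their Gaussian limits, almost surely and uniformly over a class of functions. Convergence near zero holds if and only if the centred class is Glivenko--Cantelli, has a square-integrable envelope, and is uniformly sub-Gaussian under the base measure of the prior. We also find the exact set of arguments at which convergence takes place, endpoints included. For the Bayesian bootstrap this is the whole real line. For the mean under a normal base measure with variance $\tau^2$, it is an interval with endpoints $\pm 2.216\ldots/\tau$.
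\end{abstract}

\section{Results}

Consider i.i.d.\ observations $Z_1,Z_2,\ldots$ with law $P_0$ on a measurable space $(\X,\mathcal A)$, taken to be the coordinate projections on the product space, and write $\PP_n$ for the empirical measure of the first $n$. A Dirichlet process prior \cite{Ferguson} with finite base measure $\nu$ leads to the posterior distribution $\DP(\nu+n\PP_n)$, and we denote by $P_n$ a draw from it. The choice $\nu=0$ gives the Bayesian bootstrap. Background can be found in Chapter~4 of \cite{GvdV}.

Throughout, $\G$ is a nonempty class of measurable functions with $P_0g^2<\infty$ and $\nu\log(1+|g|)<\infty$. The second condition says only that $P_ng$ is well defined \cite{FT}. Put $\bar g=g-P_0g$, $\bar\G=\{\bar g:g\in\G\}$ and $\s_g^2=P_0\bar g^2$. With $\E_Z$ the expectation given the observations, let
\[
X_{n,g}=\sqrt n(P_ng-\PP_ng),\qquad L_n(t,g)=\E_Ze^{tX_{n,g}}.
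\]
We study the following Laplace transform version of the Bernstein--von Mises theorem:
\begin{equation}\label{Main}
\sup_{g\in\G}\bigl|L_n(t,g)-e^{t^2\s_g^2/2}\bigr|\outeras0 .
\end{equation}
The arrow means that the left side is bounded by measurable, possibly infinite, variables that tend to zero almost surely. The Glivenko--Cantelli property is understood in the same sense.

Ray and van der Vaart \cite{RvdV} proved \eqref{Main} for $t$ in some neighbourhood of zero. They assumed that $\G$ is Glivenko--Cantelli, with an envelope $G$ such that $P_0G^{2+\delta}<\infty$ and $\nu e^{\lambda G}\le Ce^{c\lambda^2}$ for $\lambda>0$. They reached every $t\in\R$ for classes of uniformly bounded variation on the real line. In this note we give necessary and sufficient conditions, and identify all $t$ for which \eqref{Main} holds.

The answer involves the constant
\[
\kappa=\min_{0<v<1}\frac{-\log(1-v)}{v^2}=2.4554\ldots,
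\]
attained at $v_*=0.7153\ldots$. Set $\beta=1/(4\kappa)$ and, with $\bar g_+$ and $\bar g_-$ the positive and negative parts of $\bar g$,
\[
t_\pm=\sup\Bigl\{t\ge0:\ \sup_{g\in\G}\nu\, e^{\beta t^2\bar g_\pm^2}<\infty\Bigr\}\in[0,\infty].
\]

\begin{theorem}\label{ThmRange}
Suppose that $\bar\G$ is $P_0$-Glivenko--Cantelli with a measurable envelope $G:\X\to[0,\infty]$ such that $P_0G^2<\infty$, and that $\sup_{g\in\G}\nu|\bar g|<\infty$.
\begin{itemize}
\item[(i)] Assertion \eqref{Main} holds for $-t_-<t<t_+$, uniformly in $t$ in compact subsets of this interval.
\item[(ii)] If $t>t_+$, then \eqref{Main} fails. In fact, almost surely,
\[
\limsup_{n\to\infty}\frac1n\log\sup_{g\in\G}L_n(t,g)=\max_{0\le v<1}\Bigl\{\kappa\,\frac{t^2}{t_+^2}\,v^2+\log(1-v)\Bigr\}>0,
\]
where the right side is read as $\infty$ if $t_+=0$. The same holds for $t<-t_-$, with $t_-$ in place of $t_+$.
\end{itemize}
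\end{theorem}

In particular, \eqref{Main} holds for every $t\in\R$ for the Bayesian bootstrap under only a second moment of the envelope. It also holds for every $t\in\R$, and every $\nu$, for any uniformly bounded Glivenko--Cantelli class on any sample space. The points $t_+$ and $-t_-$ are treated in Theorem~\ref{ThmCritical} below.

It was suggested in \cite{RvdV} that the Glivenko--Cantelli property might be close to necessary. The next theorem shows that it is necessary, as are the other conditions.

\begin{theorem}\label{ThmIff}
The following are equivalent.
\begin{itemize}
\item[(a)] Assertion \eqref{Main} holds for every $t$ in some neighbourhood of $0$.
\item[(b)] The class $\bar\G$ is $P_0$-Glivenko--Cantelli, has a measurable envelope $G$ with $P_0G^2<\infty$, and satisfies $\sup_{g\in\G}\nu e^{\gamma\bar g^2}<\infty$ for some $\gamma>0$.
\end{itemize}
Furthermore, \eqref{Main} holds for every $t\in\R$ if and only if (b) holds with every $\gamma>0$.
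\end{theorem}

The condition on the prior concerns the individual functions and not their envelope. The nearest earlier converse is Lemma~6(iii) of \cite{RvdV}, which derives sub-Gaussianity of a nonnegative function from a bound on the exponential moments of the prior's contribution to the posterior.

Convergence of Laplace transforms yields a weak Bernstein--von Mises theorem. When the variances stay away from zero, it can be strengthened to total variation, even with an exponential weight. Let $\Pi_{n,g}$ be the posterior law of $X_{n,g}$.

\begin{corollary}\label{CorTV}
Assume the conditions of Theorem~\ref{ThmRange} and $\inf_{g\in\G}\s_g>0$. For every $t$ at which \eqref{Main} holds, and in particular for $t=0$,
\[
\sup_{g\in\G}\int e^{tx}\,\bigl|\Pi_{n,g}-N(0,\s_g^2)\bigr|(dx)\outeras0 .
\]
\end{corollary}

\begin{remark}
Under the assumption $\nu e^{\lambda G}\le Ce^{c\lambda^2}$ of \cite{RvdV}, we have $t_\pm\ge\sqrt{\kappa/c}$. Corollary~\ref{CorNormal} below shows that this bound is attained.
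\end{remark}

\begin{remark}
The proof of Theorem~\ref{ThmRange}(i) applies unchanged to classes $\G_n$ that vary with $n$. It requires that $\s_g+\nu|\bar g|$ be bounded over $\bigcup_n\G_n$, that $t_\pm$ be computed for this union, and that \eqref{Delta} hold for $g\in\G_n$. If $\delta_n$ in \eqref{Delta} tends to zero in probability, then so does the left side of \eqref{Main}. For envelopes $G_n$, the requirement $\max_{i\le n}G_n(Z_i)=o(\sqrt n/\log n)$ in Remark~2 of \cite{RvdV} is thus relaxed to $o(\sqrt n)$.
\end{remark}

Statements of the type \eqref{Main} are inputs to the Laplace transform method for semiparametric Bernstein--von Mises theorems \cite{CR}, for example in causal inference \cite{RvdVcausal}. Weak convergence of the entire posterior process is known for Donsker classes \cite{Lo,James}.

Non-asymptotic bounds for Dirichlet means of bounded functions were obtained by Belomestny et al.\ \cite{BMNTV} for tail probabilities and by Perrault et al.\ \cite{Perrault} for the Laplace transform. The latter bound, applied on the set of sample points and combined with Lemmas~2 and~3 of \cite{RvdV}, gives another route to the case $\nu=0$ of Theorem~\ref{ThmRange}. Our Lemma~\ref{LemBB} for that case is a quantitative form of classical arguments on limits of B-splines \cite{CS,OV}, based on the relation between Dirichlet and gamma means (cf.\ \cite{CifReg}). These bounds do not cover functions that are unbounded on the support of the prior, which are the ones that produce finite thresholds.

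The constant $\kappa$ is known from other condensation phenomena. It is the critical constant of Chatterjee and Kirkpatrick \cite{CK} for the discrete nonlinear Schr\"odinger equation, and variational problems of the same kind govern the Poisson--Dirichlet distribution under selection \cite{DF}.

\subsection*{The critical values}

The thresholds have a simple informal explanation. The prior may contribute an atom of weight $v$ at a point where $t\bar g$ is about $y\sqrt n$. This has posterior probability roughly $(1-v)^n\,\nu(t\bar g>y\sqrt n)$, and it makes $e^{tX_{n,g}}$ as large as $e^{nvy}$. The two effects first balance at $t=t_+$, for $v=v_*$ and
\[
y=y_*:=\frac1{1-v_*}=3.5128\ldots.
\]
Since $v_*>1/2$, at most one such atom can be present, and its contribution can be computed exactly. This leads to a criterion in terms of
\[
r_n(t,g)=\frac1{\sqrt n}\int_{\{|t\bar g-y_*\sqrt n|\le1\}}e^{\beta t^2\bar g^2}\,d\nu .
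\]

\begin{theorem}\label{ThmCritical}
Assume the conditions of Theorem~\ref{ThmRange}. For any $t\in\R\setminus\{0\}$, including the critical values $t_+$ and $-t_-$, assertion \eqref{Main} holds if and only if
\begin{equation}\label{Criterion}
\sup_{g\in\G}\ r_n(t,g)\,e^{-v_*t\sqrt n(\PP_n-P_0)g}\outeras0 .
\end{equation}
\end{theorem}

For a normal base measure the criterion can be evaluated completely.

\begin{corollary}\label{CorNormal}
Let $\G=\{g\}$ and $\nu\ne0$, and suppose that $g$ has the $N(\mu,\tau^2)$ distribution under $\nu/\nu(\X)$, with $\tau>0$. Put $t_*=\sqrt{2\kappa}/\tau=2.216\ldots/\tau$. The set of $t$ for which \eqref{Main} holds is
\[
[-t_*,t_*]\ \text{ if }\mu=P_0g,\qquad [-t_*,t_*)\ \text{ if }\mu>P_0g,\qquad (-t_*,t_*]\ \text{ if }\mu<P_0g .
\]
\end{corollary}

\begin{remark}
The random factor in \eqref{Criterion} cannot be omitted. Suppose that $\G=\{g\}$, that $\nu|g|<\infty$, and that for large $x$ the image of $\nu$ under $\bar g$ has density $x\exp(-x^2-b\sqrt{\log\log x})$, with $b>0$. Then $\beta t_+^2=1$ and $r_n(t_+,g)\asymp\exp(-b\sqrt{\log\log n})\to0$. By the law of the iterated logarithm, \eqref{Main} holds at $t_+$ if $b>\sqrt2\,v_*t_+\s_g$ and fails if $b<\sqrt2\,v_*t_+\s_g$.
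\end{remark}

\section{Proofs}

Write $a=\nu(\X)$ and $\s_{n,g}^2=\PP_n(g-\PP_ng)^2$. As in \cite{RvdV}, we start from the representation
\[
P_n=V_nQ+(1-V_n)\tilde P_n,\qquad \tilde P_n=\frac{\sum_{i=1}^nW_i\delta_{Z_i}}{\sum_{i=1}^nW_i},
\]
with independent $V_n\sim\Beta(a,n)$, $Q\sim\DP(\nu)$ and standard exponential variables $W_i$. We take $Q=\sum_jw_j\delta_{\theta_j}$ in stick-breaking form, so that the $\theta_j$ are i.i.d.\ from $\nu/a$ and independent of the weights. Then
\begin{equation}\label{Rep}
X_{n,g}=Y_{n,g}+(1-V_n)\tilde X_{n,g},
\end{equation}
where $Y_{n,g}=\sqrt nV_n(Qg-\PP_ng)$ and $\tilde X_{n,g}=\sqrt n(\tilde P_ng-\PP_ng)$. Let $\tilde L_n(t,g)=\E_Ze^{t\tilde X_{n,g}}$, and let $M_n=V_n\max_jw_j$ be the largest weight contributed by the prior. If $a=0$, then $V_n=Y_{n,g}=0$.

Constants $C,c>0$ are deterministic, may change from line to line, and do not depend on $n$ or $g$. A statement holds \emph{eventually} if it holds for all $n\ge N$, where $N$ is measurable, almost surely finite and does not depend on $g$. Replacing $\G$ by $-\G$ interchanges $t_+$ and $t_-$, so in Theorems~\ref{ThmRange} and~\ref{ThmCritical} we need only consider $t\ge0$.

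\subsection{Proof of Theorem~\ref{ThmRange}}

As $P_0G^2<\infty$, the Borel--Cantelli lemma gives $\max_{i\le n}G(Z_i)=o(\sqrt n)$ almost surely. Together with Lemma~\ref{LemVar} below, this yields measurable $\delta_n\to0$ almost surely such that, for all $g\in\G$,
\begin{equation}\label{Delta}
|\PP_n\bar g|\le\delta_n,\qquad|\s_{n,g}^2-\s_g^2|\le\delta_n,\qquad\max_{i\le n}|g(Z_i)-\PP_ng|\le\delta_n\sqrt n .
\end{equation}
We first treat the Bayesian bootstrap.

\begin{lemma}\label{LemBB}
Let $x_i=t(g(Z_i)-\PP_ng)/\sqrt n$ and $s^2=\sum_ix_i^2=t^2\s_{n,g}^2$. If $m:=\max_{i\le n}|x_i|<1$, then
\[
\bigl|e^{-s^2/2}\tilde L_n(t,g)-1\bigr|\le\exp\Bigl(\frac{s^2m}{3(1-m)}\Bigr)-1+\frac{s^2+s^4}{2n}.
\]
\end{lemma}

\begin{proof}
With $\bar W=n^{-1}\sum_iW_i$, the variable $X=t\tilde X_{n,g}$ is bounded, is independent of $\bar W$, and satisfies $\bar WX=\sum_iW_ix_i$. Since $\sum_ix_i=0$, for $|z|m<1$,
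\[
\E_Ze^{z\bar WX}=\prod_{i=1}^n\frac1{1-zx_i}=\exp\Bigl(\frac{s^2z^2}2+\sum_{j\ge3}\frac{z^j}j\sum_ix_i^j\Bigr)=:\sum_{k\ge0}b_kz^k .
\]
Hence $\E_Ze^X=\sum_kc_kb_k$, where
\[
c_k=\frac1{\E\bar W^k}=\prod_{j=0}^{k-1}\Bigl(1+\frac jn\Bigr)^{-1},\qquad0\le1-c_k\le\frac{k(k-1)}{2n}.
\]
Let $e_k\ge0$ be the Taylor coefficients of $e^{s^2z^2/2}$. Because $|\sum_ix_i^j|\le s^2m^{j-2}$, the number $|b_k-e_k|$ is at most the $k$th Taylor coefficient of $e^{s^2z^2/2}\{\exp(s^2\sum_{j\ge3}m^{j-2}z^j/j)-1\}$. Therefore
\[
\sum_k|b_k-e_k|\le e^{s^2/2}\bigl(e^{s^2m/(3(1-m))}-1\bigr).
\]
Also $\sum_kk(k-1)e_k=(s^2+s^4)e^{s^2/2}$. The lemma follows from $|\E_Ze^X-e^{s^2/2}|\le\sum_k|b_k-e_k|+\sum_k(1-c_k)e_k$.
\end{proof}

By \eqref{Delta} and $\s_g^2\le P_0G^2$, for every $T<\infty$ we eventually have
\begin{equation}\label{BB}
\sup_{|t|\le T}\sup_{g\in\G}\bigl|\tilde L_n(t,g)-e^{t^2\s_g^2/2}\bigr|\le C(\delta_n+1/n).
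\end{equation}
This proves the theorem when $a=0$, so assume that $a>0$. Since $\E V_n=a/(n+a)$, whenever $\delta_n\le1$,
\begin{equation}\label{YL1}
\E_Z|Y_{n,g}|\le\frac{\sqrt n}{n+a}\bigl(\nu|\bar g|+a\delta_n\bigr)\le\frac C{\sqrt n}.
\end{equation}

The function $k(v)=-v^{-2}\log(1-v)=\sum_{j\ge1}v^{j-2}/j$ is strictly convex on $(0,1)$. With $y=1/(1-v)$, its derivative vanishes when $y-1=2\log y$. This identifies $y_*$ and $v_*$, and gives
\begin{equation}\label{Constants}
y_*>2,\qquad v_*>1/2,\qquad 2\beta y_*=v_*,\qquad\beta=(y_*-1)/(2y_*^2).
\end{equation}
Put $\kappa_1=\kappa$ and $\kappa_{1/2}=k(1/2)=4\log2>\kappa$. Then
\begin{equation}\label{Kappa}
\kappa_w\,v\min(v,w)\le-\log(1-v),\qquad0<v<1,\quad w\in\{1/2,1\}.
\end{equation}
For $w=1$ this is the definition of $\kappa$. For $w=1/2$ it holds because $k$ decreases on $(0,1/2]$ and $-v^{-1}\log(1-v)$ increases on $[1/2,1)$.

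The next lemma with $w=1$ is part (i) of the theorem. The case $w=1/2$ shows that, without a large atom, convergence persists strictly beyond $t_+$.

\begin{lemma}\label{LemSmall}
Let $w\in\{1/2,1\}$, and let $0<T<\infty$ satisfy $\kappa T^2<\kappa_wt_+^2$. Then
\[
\sup_{0\le t\le T}\sup_{g\in\G}\Bigl|\E_Z\bigl[e^{tX_{n,g}}1\{M_n\le w\}\bigr]-e^{t^2\s_g^2/2}\Bigr|\outeras0 .
\]
\end{lemma}

\begin{proof}
Choose $0<\gamma<\beta t_+^2$ and $p>1$ such that $\rho:=p^2T^2/(4\gamma\kappa_w)<1$. Let $K=\sup_g\nu e^{\gamma\bar g_+^2}/a\in[1,\infty)$. For $\lambda\ge0$ we have $\lambda x\le\lambda^2/(4\gamma)+\gamma x_+^2$, and so
\[
\psi(\lambda):=\nu e^{\lambda\bar g}/a\le Ke^{\lambda^2/(4\gamma)}.
\]
Put $u=\min(V_n,w)$. On the event $B=\{M_n\le w\}$ every $V_nw_j$ is at most $u$, so Jensen's inequality gives $\psi(\lambda V_nw_j)\le\psi(\lambda u)^{V_nw_j/u}$. We integrate out the $\theta_j$, using Fatou's lemma and $V_n/u\le2$, to find that on $B$,
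\begin{equation}\label{Cond}
\E\bigl[e^{\lambda V_nQ\bar g}\mid V_n,(w_j)\bigr]\le\psi(\lambda u)^{V_n/u}\le K^2e^{\lambda^2uV_n/(4\gamma)}.
\end{equation}
For $\lambda=pt\sqrt n$ with $t\le T$, the right side is at most $K^2(1-V_n)^{-n\rho}$, by \eqref{Kappa}. In addition, $e^{-\lambda V_n\PP_n\bar g}\le(1-V_n)^{-pT\sqrt n\delta_n}$. Fixing $\rho'\in(\rho,1)$, we conclude that eventually
\[
\E_Z\bigl[e^{ptY_{n,g}}1_B\bigr]\le K^2\,\E(1-V_n)^{-n\rho'}=K^2\,\frac{\mathrm B(a,n(1-\rho'))}{\mathrm B(a,n)}\le C,
\]
because the ratio of beta functions tends to $(1-\rho')^{-a}$.

Now split according to whether $|tY_{n,g}|\le\e_n:=n^{-1/4}$. By \eqref{YL1} and the inequalities of H\"older and Markov, eventually, for all $g$ and $0\le t\le T$,
\[
\E_Z\bigl|e^{tY_{n,g}}1_B-1\bigr|\le\Prob(V_n>1/2)+e^{\e_n}-1+C(\e_n\sqrt n)^{-(1-1/p)}.
\]
The right side is deterministic and tends to zero. By \eqref{Rep} and independence,
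\[
\E_Z\bigl[e^{tX_{n,g}}1_B\bigr]=\E_Z\bigl[e^{tY_{n,g}}1_B\,\tilde L_n\bigl((1-V_n)t,g\bigr)\bigr].
\]
By \eqref{BB}, the last factor is eventually bounded by $C$ and differs from $e^{t^2\s_g^2/2}$ by at most $C(\delta_n+1/n+V_n)$. As $\E V_n\to0$, the lemma follows.
\end{proof}

The complementary event is described by an exact formula, which does not use the hypotheses of the theorem.

\begin{lemma}\label{LemAtom}
If $a>0$, then for all $t\in\R$, $g\in\G$ and $n$,
\[
\E_Z\bigl[e^{tX_{n,g}}1\{M_n>1/2\}\bigr]=\int_{1/2}^1\frac{(1-v)^{n+a-1}}v\;\nu\bigl[e^{vt\sqrt n(g-\PP_ng)}\bigr]\,L_n\bigl((1-v)t,g\bigr)\,dv .
\]
\end{lemma}

\begin{proof}
The stick-breaking weights are invariant under size-biased permutation \cite{Pitman}. Hence $\E\sum_jw_jF(w_j,Q)=\E F(w_1,Q)$ for nonnegative measurable $F$. At most one $j$ has $V_nw_j>1/2$, so that $1\{M_n>1/2\}=\sum_j1\{V_nw_j>1/2\}$. The left side of the lemma therefore equals
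\[
\E_Z\bigl[w_1^{-1}1\{V_nw_1>1/2\}\,e^{tX_{n,g}}\bigr].
\]
Write $Q=w_1\delta_{\theta_1}+(1-w_1)Q'$, where $w_1\sim\Beta(1,a)$, $\theta_1\sim\nu/a$ and $Q'\sim\DP(\nu)$ are independent. With $v=V_nw_1$ and $V'=(V_n-v)/(1-v)$,
\[
P_n=v\delta_{\theta_1}+(1-v)\bigl(V'Q'+(1-V')\tilde P_n\bigr).
\]
The Jacobian is given by $dw_1\,dV_n=V_n^{-1}(1-v)\,dv\,dV'$. Thus $w_1^{-1}$ times the joint law of $(w_1,V_n)$ is transformed into
\[
a\,v^{-1}(1-v)^{n+a-1}\,dv\times\frac{V'^{\,a-1}(1-V')^{n-1}}{\mathrm B(a,n)}\,dV'.
\]
Under the second factor, $V'Q'+(1-V')\tilde P_n$ is distributed as $P_n$. Integrating out $\theta_1$ gives the formula.
\end{proof}

Define
\[
I_n(t,g)=\int_{1/2}^1(1-v)^{n+a-1}\,\nu\bigl[e^{vt\sqrt n(g-\PP_ng)}\bigr]\,dv .
\]
Since $\E_ZX_{n,g}=\E_ZY_{n,g}$, Jensen's inequality and \eqref{YL1} show that eventually $L_n(s,g)\ge1/2$ for all $0\le s\le t$. By Lemma~\ref{LemAtom}, eventually,
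\begin{equation}\label{Lower}
L_n(t,g)\ge\E_Z\bigl[e^{tX_{n,g}}1\{M_n>1/2\}\bigr]\ge I_n(t,g)/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmRange}(ii)]
Let $t>t_+$ and put $\Lambda(\theta)=\max_{0\le v<1}\{\theta v^2+\log(1-v)\}$. This function is continuous and tends to infinity with $\theta$. Suppose that $\theta>\kappa$. The expression in braces equals $v^2(\theta-k(v))$, which is positive at $v_*$ and no larger at any $v\le v_*$. So $\Lambda(\theta)>0$, and the maximum may be restricted to $v\ge1/2$.

For the lower bound, take $\gamma\in(\beta t_+^2,\beta t^2)$ and put $\theta=t^2/(4\gamma)>\kappa$. There exist $g_l\in\G$ and $x_l\to\infty$ with $\nu(\bar g_l>x_l)\ge e^{-\gamma x_l^2}$. Indeed, otherwise $\sup_g\nu e^{\gamma'\bar g_+^2}$ would be finite for all $\gamma'<\gamma$, contrary to the definition of $t_+$. For $v\in[1/2,1)$ and $x\ge\delta_n$, restricting the integral to $[v,1)$ gives
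\[
I_n(t,g)\ge\nu(\bar g>x)\,e^{vt\sqrt n(x-\delta_n)}\,\frac{(1-v)^{n+a}}{n+a}.
\]
Apply this with $g=g_l$, $x=x_l$ and $n=\lceil(2\gamma x_l/(vt))^2\rceil$. The logarithm of the right side is at least $n\{\theta v^2+\log(1-v)\}+o(n)$. Maximizing over $v$, we obtain almost surely
\begin{equation}\label{Blowup}
\limsup_{n\to\infty}\frac1n\log\sup_{g\in\G}I_n(t,g)\ge\Lambda(\theta)>0 .
\end{equation}
Now use \eqref{Lower} and let $\gamma\downarrow\beta t_+^2$, so that $\theta\uparrow\kappa t^2/t_+^2$.

For the upper bound we may assume that $t_+>0$. Take $0<\gamma<\beta t_+^2$ and again put $\theta=t^2/(4\gamma)$. By \eqref{Rep}, \eqref{BB} and \eqref{Cond} with $w=1$, eventually,
\[
L_n(t,g)\le Ce^{t\sqrt n\delta_n}\,\E e^{n\theta V_n^2}\le Ce^{t\sqrt n\delta_n}\,\frac{e^{\theta+(n-1)\Lambda(\theta)}}{a\,\mathrm B(a,n)}.
\]
Since $1/\mathrm B(a,n)=O(n^a)$, letting $\gamma\uparrow\beta t_+^2$ completes the proof.
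\end{proof}

\subsection{Proof of Theorem~\ref{ThmIff}}

Condition (b) implies the hypotheses of Theorem~\ref{ThmRange} and that $t_\pm>0$, so it implies (a). Moreover, $t_+=t_-=\infty$ if and only if (b) holds with every $\gamma$. The final assertion therefore follows from Theorem~\ref{ThmRange} once we show that (a) implies (b).

Suppose that \eqref{Main} holds for $|t|\le2s$, where $s>0$. Let $\Delta_n(t)$ be measurable, tend to zero almost surely, and bound the left side of \eqref{Main} at both $t$ and $-t$.

\medskip\noindent\emph{Step 1: the variances are bounded.}
For a random variable $X$, put $S(\lambda;X)=\E_Ze^{\lambda X}\,\E_Ze^{-\lambda X}$. This equals $\E_Z\cosh\lambda(X-X')$ for an independent copy $X'$. It is thus at least $1$, nondecreasing in $\lambda\ge0$, and unchanged when $X$ is shifted.

Given the observations, $P_{16n}$ is distributed as $UP_n+(1-U)R$, where $U\sim\Beta(n+a,15n)$, $P_n$ and $R\sim\DP(\sum_{n<i\le16n}\delta_{Z_i})$ are independent. Conditioning on $U$ and applying the Cauchy--Schwarz inequality gives
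\begin{align*}
S(\lambda;P_{16n}g)^{1/2}&\ge\E_Z\bigl[S(U\lambda;P_ng)^{1/2}\,S((1-U)\lambda;Rg)^{1/2}\bigr]\\
&\ge\Prob(U>1/2)\,S(\lambda/2;P_ng)^{1/2}.
\end{align*}
Fix a sequence of observations and an $n$ for which $\Delta_n(2s)\le1/2$ and $\Delta_{16n}(s)\le1/2$. With $\lambda=4s\sqrt n$, the display yields, for every $g\in\G$,
\[
e^{s^2\s_g^2/2}+\tfrac12\ge\Prob(U>1/2)\bigl(e^{2s^2\s_g^2}-\tfrac12\bigr).
\]
Hence $\Sigma:=\sup_g\s_g<\infty$.

\medskip\noindent\emph{Step 2: the tails under $\nu$.}
Let $C_0=1+e^{s^2\Sigma^2/2}$ and $E_n=\{\Delta_n(s)\le1\}$. On $E_n$, convexity in $t$ and the inequality $L_n(t,g)L_n(-t,g)\ge1$ give
\begin{equation}\label{Twosided}
1/C_0\le L_n(t,g)\le C_0,\qquad|t|\le s,\quad g\in\G .
\end{equation}
If $a>0$, Lemma~\ref{LemAtom} then shows that $I_n(\pm s,g)\le C_0^2$ on $E_n$.

For $n$ larger than a constant, $\Prob(E_n)>1/2$. For each $g$, Chebyshev's inequality gives $\Prob(|\PP_n\bar g|\le2\Sigma)\ge3/4$. So the two events have a common point, at which we evaluate $I_n(\pm s,g)$. This gives
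\[
\nu\bigl(\pm\bar g>2\Sigma+4\sqrt n/s\bigr)\le C_0^2(n+a)2^{n+a}e^{-2n}\le Ce^{-n},
\]
for all $g$ and all $n$ larger than a constant. It follows that $\sup_g\nu e^{\gamma\bar g^2}<\infty$ for some $\gamma>0$. For $a=0$ this is trivial.

\medskip\noindent\emph{Step 3: the empirical variances converge.}
By \eqref{Twosided}, $\E_Ze^{s|X_{n,g}|}\le2C_0$ on $E_n$. Taylor's formula then gives, on $E_n$ and for $|t|\le s/2$,
\[
\bigl|L_n(t,g)-1-t\,\E_ZX_{n,g}-\tfrac12t^2\,\E_ZX_{n,g}^2\bigr|\le C|t|^3,
\]
and likewise $|e^{t^2\s_g^2/2}-1-\tfrac12t^2\s_g^2|\le C|t|^3$. Subtracting and adding these relations at $\pm t$, we find for $0<t\le s/2$ that
\[
|\E_ZX_{n,g}|\le Ct^2+\Delta_n(t)/t,\qquad|\E_ZX_{n,g}^2-\s_g^2|\le Ct+2\Delta_n(t)/t^2 .
\]
The infima of the right sides over $t\in\{s/2,s/3,\ldots\}$ are measurable and tend to zero almost surely. Thus the posterior mean and variance of $X_{n,g}$ tend to $0$ and $\s_g^2$, uniformly in $g$ and in the sense of \eqref{Main}.

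With $h=g-\PP_ng$, the formulas for the first two moments of a Dirichlet mean read
\[
\E_ZX_{n,g}=\frac{\sqrt n\,\nu h}{n+a},\qquad
\mathrm{Var}_ZX_{n,g}=\frac n{n+a+1}\Bigl[\frac{\nu h^2+n\s_{n,g}^2}{n+a}-\Bigl(\frac{\nu h}{n+a}\Bigr)^2\Bigr].
\]
The first shows that $\sup_g|\nu h|/\sqrt n\outeras0$. If $a>0$, then $\nu h^2\le(\nu h)^2/a+\nu\bar g^2$, so Step~2 gives $\sup_g\nu h^2/n\outeras0$. The second formula now implies that $\sup_g|\s_{n,g}^2-\s_g^2|\outeras0$. Lemma~\ref{LemVar} below supplies the remaining parts of (b).\qed

\subsection{Proof of Theorem~\ref{ThmCritical}}

The case $a=0$ is contained in Theorem~\ref{ThmRange}, so let $a>0$ and $t>0$. We first claim that \eqref{Main} is equivalent to
\begin{equation}\label{Izero}
\sup_{g\in\G}I_n(t,g)\outeras0 .
\end{equation}
If $t>t_+$, both statements fail, by \eqref{Lower} and \eqref{Blowup}. If $t\le t_+$, then Lemma~\ref{LemSmall} applies with $w=1/2$ and $T=t$, because $\kappa<\kappa_{1/2}$. By Theorem~\ref{ThmRange}(i), eventually $L_n(s,g)\le C$ for $0\le s\le t/2$. Lemma~\ref{LemAtom} and \eqref{Lower} then place $\E_Z[e^{tX_{n,g}}1\{M_n>1/2\}]$ between $I_n(t,g)/2$ and $CI_n(t,g)$, which proves the claim.

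It remains to compare $I_n(t,g)$ with
\[
J_n(g)=r_n(t,g)\,e^{-v_*\sqrt n\,\xi_n},\qquad\xi_n=t\,\PP_n\bar g .
\]
Write $u=t\bar g$ and $h=u-\xi_n$. Eventually $|\xi_n|\le1$. Since $2\beta y_*=v_*$, expanding the square then shows that for any $m$,
\begin{equation}\label{Square}
\bigl|\beta h^2-\beta u^2+v_*\sqrt m\,\xi_n\bigr|\le3\beta\qquad\text{on }\{|u-y_*\sqrt m|\le1\}.
\end{equation}

We have $I_n(t,g)=\nu[K_n(h/\sqrt n)]$ for the increasing function $K_n(y)=\int_{1/2}^1(1-v)^{n+a-1}e^{nvy}\,dv$. Put $\ell(y)=y-1-\log y$, and let $\Gamma_{n+a}$ be a gamma variable with shape $n+a$ and scale $1$. By Stirling's formula, uniformly in $y>0$,
\[
K_n(y)=\frac{e^{ny}\,\Gamma(n+a)}{(ny)^{n+a}}\,\Prob(\Gamma_{n+a}\le ny/2)\asymp\frac{e^{n\ell(y)}}{y^a\sqrt n}\,\Prob(\Gamma_{n+a}\le ny/2).
\]
The derivative of $\ell(y)/y^2$ is $(2\log y-y+1)/y^3$. Hence this function has a unique maximum on $[1,\infty)$, at $y_*$, and the maximum equals $\beta$ by \eqref{Constants}. Therefore $f(y)=\beta y^2-\ell(y)$ is positive on $[1,\infty)$ except for a zero at $y_*$. Since $f''(y_*)=(y_*-2)/y_*^2>0$ and $f(y)\sim\beta y^2$ as $y\to\infty$, we have $f(y)\asymp(y-y_*)^2$ on $[1,\infty)$. Using also $K_n(y)\le K_n(1)$ for $y\le1$, we obtain for large $n$,
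\begin{align}
K_n(h/\sqrt n)&\ge c\,n^{-1/2}e^{\beta h^2}\qquad\text{if }|h-y_*\sqrt n|\le2,\label{Klow}\\
K_n(h/\sqrt n)&\le Cn^{-1/2}\Bigl(1+e^{\beta h^2-c(h-y_*\sqrt n)^2}1\{h>\sqrt n\}\Bigr).\label{Kup}
\end{align}
By \eqref{Klow} and \eqref{Square} with $m=n$, eventually $I_n(t,g)\ge cJ_n(g)$. Thus \eqref{Izero} implies \eqref{Criterion}.

For the converse we must compare $\xi_n$ at different sample sizes. The Hsu--Robbins theorem \cite{HR} states that partial sums $S_k$ of i.i.d.\ centred variables with finite variance satisfy $\sum_k\Prob(|S_k|>k)<\infty$. With the Borel--Cantelli lemma it gives, almost surely for all large $r$,
\[
\sum_{r^2<i\le(r+1)^2}\bigl(G(Z_i)+1\bigr)\le Cr .
\]
For $k<l$ we have $l(\PP_l\bar g-\PP_k\bar g)=\sum_{k<i\le l}(\bar g(Z_i)-\PP_k\bar g)$. The interval $(k,l]$ meets at most $\sqrt l-\sqrt k+2$ of the blocks $(r^2,(r+1)^2]$, each with $r\le\sqrt l$. Hence, eventually in $k$, for all $l>k$ and all $g$,
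\begin{equation}\label{Increment}
\sqrt l\,|\xi_l-\xi_k|\le C\bigl(1+\sqrt l-\sqrt k\bigr).
\end{equation}

The set $\{h>\sqrt n\}$ is covered by the sets $A_j=\{|u-j|\le1/2\}$ for integers $j\ge\sqrt n-2$. Put $m_j=\lceil(j/y_*)^2\rceil$ and $d_j=|j-y_*\sqrt n|$. For large $n$ and these $j$,
\[
j\le y_*\sqrt{m_j}\le j+\tfrac12,\qquad m_j\ge n/13,\qquad|\sqrt{m_j}-\sqrt n|\le1+d_j .
\]
In particular $A_j\subset\{|u-y_*\sqrt{m_j}|\le1\}$. By \eqref{Square} and \eqref{Increment}, on $A_j$,
\[
\beta h^2\le\beta u^2-v_*\sqrt{m_j}\,\xi_{m_j}+C(1+d_j),\qquad(h-y_*\sqrt n)^2\ge d_j^2/2-9/4 .
\]
Integrating \eqref{Kup}, we find that eventually
\[
I_n(t,g)\le\frac C{\sqrt n}+C\sum_{j\ge\sqrt n-2}\sqrt{\frac{m_j}n}\,J_{m_j}(g)\,e^{Cd_j-cd_j^2}
\le\frac C{\sqrt n}+C\sup_{m\ge n/13}J_m(g),
\]
where the last step uses $\sqrt{m_j/n}\le2+d_j$. Thus \eqref{Criterion} implies \eqref{Izero}.\qed

\subsection{Proofs of the corollaries}

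\begin{proof}[Proof of Corollary~\ref{CorTV}]
Let $\eta_n$ be a measurable bound for the left side of \eqref{Main} with $\eta_n\to0$ almost surely. Let $\omega(\e)$ be the supremum of the integral in the corollary over all $n\ge1/\e$, all $g\in\G$ and all observations for which $\delta_n\vee\eta_n\le\e$. Then $\omega$ is monotone, so $\omega(\delta_n\vee\eta_n\vee n^{-1})$ is a measurable bound, and it suffices to prove that $\omega(0+)=0$.

Consider therefore any sequence of sample sizes $n\to\infty$, functions $g$ and observations along which $\delta_n\vee\eta_n\to0$. Passing to a subsequence, we may assume that $\s_g\to\s\in(0,\infty)$. By Lemma~\ref{LemBB}, $\tilde X_{n,g}$ converges weakly to $N(0,\s^2)$. It is a nonconstant linear image of the uniform distribution on a simplex, so it has a log-concave density \cite{Prekopa}. Weak convergence of log-concave densities to a density implies convergence in total variation (\cite{CuS}, Proposition~2).

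The pair $(Y_{n,g},V_n)$ is independent of $\tilde X_{n,g}$ and tends to zero in probability, by \eqref{YL1}. Hence, by \eqref{Rep},
\[
\|\Pi_{n,g}-N(0,\s^2)\|\le\|\mathcal L(\tilde X_{n,g})-N(0,\s^2)\|+\E_Z\bigl\|N\bigl(Y_{n,g},(1-V_n)^2\s^2\bigr)-N(0,\s^2)\bigr\|\to0
\]
in total variation. The density $p_n$ of $\Pi_{n,g}$ thus tends in $L_1$ to the $N(0,\s^2)$ density $\phi$. Since $\eta_n\to0$, also $\int e^{tx}p_n\,dx\to\int e^{tx}\phi\,dx$. Scheff\'e's lemma gives $\int e^{tx}|p_n-\phi|\,dx\to0$. The same holds with the $N(0,\s_g^2)$ density in place of $p_n$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorNormal}]
Here $\beta t_\pm^2=1/(2\tau^2)$, so $t_\pm=t_*$. With $d=\mu-P_0g$, the product of $e^{x^2/(2\tau^2)}$ and the $N(d,\tau^2)$ density is proportional to $e^{dx/\tau^2}$. Consequently
\[
r_n(\pm t_*,g)\asymp n^{-1/2}\exp\Bigl(\pm\frac{d\,y_*\sqrt n}{t_*\tau^2}\Bigr).
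\]
By the law of the iterated logarithm, $\sqrt n(\PP_n-P_0)g=o(\log n)$ almost surely. So \eqref{Criterion} holds at $\pm t_*$ if and only if $\pm d\le0$. Now apply Theorems~\ref{ThmRange} and~\ref{ThmCritical}.
\end{proof}

\subsection{Some facts on empirical variances}

The following lemma was used in the proofs of Theorems~\ref{ThmRange} and~\ref{ThmIff}. Its first implication also appears in \cite{RvdV}.

\begin{lemma}\label{LemVar}
If $\bar\G$ is $P_0$-Glivenko--Cantelli with a measurable envelope $G$ such that $P_0G^2<\infty$, then $\sup_{g\in\G}|\s_{n,g}^2-\s_g^2|\outeras0$. The converse is true if $\Sigma=\sup_{g\in\G}\s_g<\infty$.
\end{lemma}

\begin{proof}
The image of a Glivenko--Cantelli class under a continuous function is Glivenko--Cantelli if it has an integrable envelope (\cite{vdVW00}, Theorem~3). Applying this to $\{\bar g^2:g\in\G\}$ gives the first assertion, since $\s_{n,g}^2=\PP_n\bar g^2-(\PP_n\bar g)^2$.

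For the converse, let $D_n$ be the minimal measurable majorant of $\sup_g|\s_{n,g}^2-\s_g^2|$ on $(\X^n,P_0^n)$. Minimal measurable majorants commute with coordinate projections (\cite{vdVW}, Lemma~1.2.5), so $D_n=D_n(Z_1,\ldots,Z_n)\to0$ almost surely. Let primes denote quantities computed from $Z_{n+1},\ldots,Z_{2n}$. Decomposing the variance of the pooled sample gives
\begin{equation}\label{Pooled}
(\PP_n\bar g-\PP_n'\bar g)^2=4\s_{2n,g}^2-2\s_{n,g}^2-2\s_{n,g}'^{\,2}\le4D_{2n}+2D_n+2D_n'.
\end{equation}

Fix $\e>0$. For each $N$, L\'evy's zero-one law gives, almost surely,
\[
\limsup_{n\to\infty}\Prob(D_{2n}>\e^2\mid Z_1,\ldots,Z_n)\le1\Bigl\{\sup_{m\ge N}D_m>\e^2\Bigr\},
\]
and the right side vanishes for large $N$. Hence the measurable event
\[
B_n=\bigl\{D_n\le\e^2,\ \Prob(D_{2n}>\e^2\mid Z_1,\ldots,Z_n)\le1/4\bigr\}
\]
occurs eventually. For $n$ larger than a constant, we also have $\Prob(D_n'>\e^2)\le1/4$, and $\Prob(|\PP_n'\bar g|>\e)\le\Sigma^2/(n\e^2)\le1/4$ for each $g$. Given $(Z_1,\ldots,Z_n)\in B_n$ and $g\in\G$, there is therefore a value of $(Z_{n+1},\ldots,Z_{2n})$ for which $D_{2n}\le\e^2$, $D_n'\le\e^2$ and $|\PP_n'\bar g|\le\e$. By \eqref{Pooled}, $\sup_g|\PP_n\bar g|\le(\sqrt8+1)\e$ on $B_n$. As $\e$ is arbitrary, $\bar\G$ is Glivenko--Cantelli.

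Finally, $\bar g(Z_n)^2\le n\PP_n\bar g^2=n\{\s_{n,g}^2+(\PP_n\bar g)^2\}$. Thus $\sup_g\bar g(Z_n)^2\le n(\Sigma^2+\eta_n)$, for measurable $\eta_n$ that tend to zero almost surely. Let $G$ be the minimal measurable majorant of $\sup_g|\bar g|$ on $(\X,P_0)$. By the same property of coordinate projections, almost surely $G(Z_n)^2\le n(\Sigma^2+1)$ for all large $n$. The second Borel--Cantelli lemma gives $\sum_nP_0(G^2>n(\Sigma^2+1))<\infty$, and hence $P_0G^2<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMNTV} Belomestny, D., M\'enard, P., Naumov, A., Tiapkin, D. and Valko, M. Sharp deviations bounds for Dirichlet weighted sums with application to analysis of Bayesian algorithms. arXiv:2304.03056 (2023).

\bibitem{CR} Castillo, I. and Rousseau, J. A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43 (2015), 2353--2383.

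\bibitem{CK} Chatterjee, S. and Kirkpatrick, K. Probabilistic methods for discrete nonlinear Schr\"odinger equations. \emph{Comm. Pure Appl. Math.} 65 (2012), 727--757.

\bibitem{CifReg} Cifarelli, D. M. and Regazzini, E. Distribution functions of means of a Dirichlet process. \emph{Ann. Statist.} 18 (1990), 429--442.

\bibitem{CuS} Cule, M. and Samworth, R. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} 4 (2010), 254--270.

\bibitem{CS} Curry, H. B. and Schoenberg, I. J. On P\'olya frequency functions IV: the fundamental spline functions and their limits. \emph{J. Analyse Math.} 17 (1966), 71--107.

\bibitem{DF} Dawson, D. A. and Feng, S. Asymptotic behavior of the Poisson--Dirichlet distribution for large mutation rate. \emph{Ann. Appl. Probab.} 16 (2006), 562--582.

\bibitem{FT} Feigin, P. D. and Tweedie, R. L. Linear functionals and Markov chains associated with Dirichlet processes. \emph{Math. Proc. Cambridge Philos. Soc.} 105 (1989), 579--585.

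\bibitem{Ferguson} Ferguson, T. S. A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} 1 (1973), 209--230.

\bibitem{GvdV} Ghosal, S. and van der Vaart, A. W. \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press, 2017.

\bibitem{HR} Hsu, P. L. and Robbins, H. Complete convergence and the law of large numbers. \emph{Proc. Nat. Acad. Sci. U.S.A.} 33 (1947), 25--31.

\bibitem{James} James, L. F. Large sample asymptotics for the two-parameter Poisson--Dirichlet process. \emph{IMS Collections} 3 (2008), 187--199.

\bibitem{Lo} Lo, A. Y. Weak convergence for Dirichlet processes. \emph{Sankhy\=a Ser. A} 45 (1983), 105--111.

\bibitem{OV} Olshanski, G. and Vershik, A. Ergodic unitarily invariant measures on the space of infinite Hermitian matrices. \emph{Amer. Math. Soc. Transl. Ser. 2} 175 (1996), 137--175.

\bibitem{Perrault} Perrault, P., Belomestny, D., M\'enard, P., Moulines, \'E., Naumov, A., Tiapkin, D. and Valko, M. A new bound on the cumulant generating function of Dirichlet processes. arXiv:2409.18621 (2024).

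\bibitem{Pitman} Pitman, J. Random discrete distributions invariant under size-biased permutation. \emph{Adv. in Appl. Probab.} 28 (1996), 525--539.

\bibitem{Prekopa} Pr\'ekopa, A. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{RvdVcausal} Ray, K. and van der Vaart, A. W. Semiparametric Bayesian causal inference. \emph{Ann. Statist.} 48 (2020), 2999--3020.

\bibitem{RvdV} Ray, K. and van der Vaart, A. W. On the Bernstein--von Mises theorem for the Dirichlet process. \emph{Electron. J. Stat.} 15 (2021), 2224--2246. arXiv:2008.01130.

\bibitem{vdVW} van der Vaart, A. W. and Wellner, J. A. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{vdVW00} van der Vaart, A. W. and Wellner, J. A. Preservation theorems for Glivenko--Cantelli and uniform Glivenko--Cantelli classes. In \emph{High Dimensional Probability II}, Birkh\"auser, 2000, 115--133.

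\end{thebibliography}

\end{document}
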